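# A short proof of the Golyshev–Stienstra theorem on operators of type DN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golyshev and Stienstra proved that a generic differential operator of type DN is irreducible, regular and (anti)self-adjoint, has quasi-unipotent local monodromies, and determines its defining matrix. We give a short proof that uses only the textbook local theory of regular singular points. The main observation is that if the monodromy were reducible, the solution holomorphic at infinity would contradict Liouville's theorem. This proves irreducibility whenever the defining matrix has distinct eigenvalues, rather than on an unspecified Zariski open set.

## 1. The theorem

Fix $n\ge1$ and put $\partial=d/dt$, $\theta=t\partial$. The adjoint $P\mapsto P^*$ is the anti-automorphism that fixes functions and sends $\partial$ to $-\partial$.

Let $\mathcal H$ be the affine space of complex matrices $A=(a_{ij})_{0\le i,j\le n}$ with $a_{j+1,j}=1$ and $a_{ij}=0$ for $i>j+1$. For $A\in\mathcal H$ put
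$$A^\tau=(a_{n-j,n-i}),\qquad \chi(t)=\det(t-A).$$
Define the operator $L_A$ by
$$L_A\,\partial={\det}_{\rm right}\big(\delta_{ij}\theta-a_{ij}\partial^{\,j-i+1}\big),\qquad
{\det}_{\rm right}X=\sum_\sigma \operatorname{sgn}(\sigma)\,X_{\sigma(n),n}\cdots X_{\sigma(0),0}.$$
We will see that $L_A$ exists and has order $n$, polynomial coefficients and leading coefficient $\chi$. It is *of type DN*, with $N=n$, if $A=A^\tau$ [Go].

Let $V$ be the $n$-dimensional space of solutions of $L_A$ near a base point of $U=\mathbb C\setminus\chi^{-1}(0)$. The *monodromy* is the action of $\pi_1(U)$ on $V$.

**Theorem.**

**(a)** *The map $A\mapsto L_A$ is a bijection from $\mathcal H$ onto the set of operators*
$$\theta^nt+\sum_{p=1}^{n+1}g_p(\theta)\,\partial^{p-1},\qquad g_p\in\mathbb C[s],\quad \deg g_p\le n+1-p.\tag{1}$$
*The entries of $A$ and the coefficients of the $g_p$ are polynomials over $\mathbb Q$ in each other.*

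**(b)** *We have $L_A^*=(-1)^nL_{A^\tau}$, and the following three conditions are equivalent:*
$$A=A^\tau;\qquad L_A^*=(-1)^nL_A;\qquad g_p(s)=(-1)^{n+1-p}g_p(-s-p)\ \text{ for all }p.$$

*Now let $L=L_A$ be of type DN.*

**(c)** *The monodromy preserves a nondegenerate bilinear form on $V$, symmetric for odd $n$ and skew for even $n$.*

*Suppose in addition that $A$ is diagonalizable.*

**(d)** *The singular points of $L$ are $\infty$ and the eigenvalues $\lambda$ of $A$, and all are regular. The local monodromy $M_\infty$ is a single unipotent Jordan block. Each local monodromy $M_\lambda$ has eigenvalues $1,\dots,1,(-1)^n$, and $M_\lambda-1$ has rank one. In particular, all local monodromies are quasi-unipotent.*

**(e)** *The monodromy is irreducible, $L$ is irreducible in $\mathbb C(t)[\partial]$, and the invariant bilinear form is unique up to a scalar.*

The subdiagonal ones force $\operatorname{rank}(A-\lambda)\ge n$ for every $\lambda$. So $A$ is diagonalizable exactly when $\chi$ has simple roots. This is a Zariski open condition on the affine space $\{A=A^\tau\}$. It holds when $a_{0n}=1$ and the other free entries vanish, since then $\chi=t^{n+1}-1$. Thus (d) and (e) hold for a generic operator of type DN. Some hypothesis is needed, because $\theta^nt$ is of type DN and is reducible for $n\ge2$.

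### Previous work

The theorem is due to Golyshev and Stienstra [GS, 2.5, 4.3, 4.9, 4.11, 5.9, 6.1, 6.10, 6.11], apart from the refinements listed below. They credit generic regularity to Dubrovin. Later papers such as [GV] and [HS] quote their results, and I know of no other proof of the whole theorem.

For (d), they pass to a connection of rank $n+1$, compute its residues in a normalized eigenbasis of $A$, apply shearing transformations, and descend to a quotient. Their proof of generic irreducibility has three stages:

1. Van Hoeij's degree bounds for factors of differential operators, together with Chevalley's theorem, show that the reducible locus is constructible.
2. One particular DN operator, a Kummer pullback of a hypergeometric operator, is shown to be irreducible. This uses the hypergeometric irreducibility criterion, the description of hypergeometric monodromy, and a generating function for a Gram matrix.
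3. A deformation argument extends irreducibility to a neighbourhood of that operator.

### What is new

All three stages are replaced by the short direct argument of §5. The connection is not needed either, since (d) follows from two indicial polynomials. The proof also gives three refinements:

- Part (e) holds for **every** diagonalizable $A=A^\tau$. In [GS] it is proved on an unspecified nonempty open set.
- The sign in (c) holds for every DN operator. In [GS] it is stated for generic ones.
- For even $n$, the rank of $M_\lambda-1$ is exactly one. In [GS, 5.9] it is at most one.

The proof of (a) and (b) condenses the expansion and triangularity argument of [GS, §§1, 2, 4], and I claim no new idea there. Sections 3 and 4 use classical tools of Lagrange, Fuchs and Frobenius; compare [BH, §2] and [Bo, §3]. It is also standard that pseudoreflections and single Jordan blocks restrict invariant subspaces; see [BH, §3], [GS, 6.10] and [XW, §5]. The contribution here is to combine these restrictions with the pairing so that Liouville's theorem applies. No result of [GS] is assumed.

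## 2. The determinant: proof of (a) and (b)

Only permutations with $\sigma(j)\le j+1$ for all $j$ contribute to the determinant. Such a permutation is a product of cycles $(i,i+1,\dots,j)$ on consecutive intervals. The sign of each cycle cancels its $j-i$ subdiagonal entries $-1$. Its remaining entry is $B_{[i,j]}\partial$, where
$$B_{[i,i]}=t-a_{ii},\qquad B_{[i,j]}=-a_{ij}\partial^{\,j-i}\quad(i<j).$$
Therefore
$$L_A=\sum B_{I_k}\,\partial\,B_{I_{k-1}}\,\partial\cdots\partial\,B_{I_1},\tag{2}$$
where the sum is over all partitions of $\{0,\dots,n\}$ into intervals $I_1<\dots<I_k$.

Every term of (2) contains $\partial$ exactly $n$ times. So the coefficient of $\partial^n$ is obtained by replacing each $\partial$ by $1$. The result is the same expansion for the ordinary determinant $\det(t-A)=\chi$.

**Proof of (a).** Expand $L_A\partial$ into products of factors $\theta$ and $-a_{ij}\partial^{\,j-i+1}$. Give $a_{ij}$ the weight $j-i+1$. A product of total weight $p$ has $m=n+1-p$ factors $\theta$. Moving the powers of $\partial$ to the right by $\partial\theta=(\theta+1)\partial$ gives the form (1). The $g_p$ are determined by the operator, since different summands of (1) send $t^s$ to multiples of different powers of $t$.

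An entry of weight $p$ contributes to $g_p$ only through the product $-a_{i,i+p-1}\,\theta^{m-i}\partial^p\theta^i$. Hence
$$g_p(s)=-\sum_{i=0}^{m}a_{i,i+p-1}\,s^{m-i}(s+p)^i+\big(\text{terms involving only entries of weight}<p\big).$$
The polynomials $s^{m-i}(s+p)^i$ vanish to distinct orders at $0$, so they form a basis of the polynomials of degree at most $m$. Thus arbitrary $g_1,g_2,\dots$ determine the entries of weight $1,2,\dots$ successively and uniquely, by polynomial formulas over $\mathbb Q$. ∎

**Proof of (b).** The adjoint reverses each product in (2) and multiplies it by $(-1)^n$. Reflecting the intervals by $i\mapsto n-i$ gives $L_A^*=(-1)^nL_{A^\tau}$. By (a), the first two conditions are equivalent. Since $\theta^*=-\theta-1$, we have
$$(\theta^nt)^*=(-1)^n\theta^nt,\qquad \big(g(\theta)\partial^{p-1}\big)^*=(-1)^{p-1}g(-\theta-p)\,\partial^{p-1}.$$
So the last two conditions are equivalent. ∎

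In §§3–5, $L=\sum_{j=0}^n c_j(t)\partial^j$ is of type DN. Comparing the coefficients of $\partial^{n-1}$ in $(-1)^nL^*=L$ gives $n\chi'-c_{n-1}=c_{n-1}$. Hence
$$L=\chi\,\partial^n+\tfrac n2\,\chi'\,\partial^{n-1}+(\text{lower order terms with polynomial coefficients}).\tag{3}$$

## 3. The pairing: proof of (c)

For holomorphic germs $u,v$, consider Lagrange's bilinear concomitant
$$\langle u,v\rangle=\sum_{j=1}^n\ \sum_{a+b=j-1}(-1)^b\,u^{(a)}\,(c_jv)^{(b)}.$$
Its derivative telescopes:
$$\langle u,v\rangle'=v\,Lu-u\,L^*v=v\,Lu-(-1)^n\,u\,Lv.\tag{4}$$
For $u,v\in V$ the function $\langle u,v\rangle$ is therefore constant, and so is unchanged by analytic continuation. This gives an invariant bilinear form on $V$.

The values $u,u',\dots,u^{(n-1)}$ at the base point are coordinates on $V$. The coefficient of $u^{(a)}v^{(b)}$ in $\langle u,v\rangle$ is $0$ for $a+b>n-1$ and $\pm\chi$ for $a+b=n-1$. So the form is nondegenerate.

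Finally, fix $v$ and define a differential operator $R$ by $Ru=\langle u,v\rangle+(-1)^n\langle v,u\rangle$. By (4) the operator $\partial R$ is zero, so $R=0$. This is the asserted symmetry. ∎

## 4. Two indicial polynomials: proof of (d)

We use the following classical theorem [CL, Ch. 4], [In, Chs. XV–XVI].

**Fuchs's theorem.** *Let $P$ be an operator of order $m$ with coefficients meromorphic at $x=0$. Suppose that*
$$Px^s=x^{s+d}\big(I(s)+O(x)\big)\quad\text{for all }s,$$
*where $d\in\mathbb Z$ and $I$ is a polynomial of degree $m$. Then:*

- *the point $0$ is at worst a regular singularity;*
- *the eigenvalues of the local monodromy are the numbers $e^{2\pi i\rho}$, where $\rho$ runs through the roots of $I$ with multiplicity;*
- *the solutions that are single-valued near $0$ are exactly the formal solutions in $\mathbb C((x))$.*

Note that the order of a nonzero solution in $\mathbb C((x))$ is a root of $I$. At an ordinary point the roots of $I$ are $0,1,\dots,m-1$.

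**At infinity.** Put $x=1/t$. By (1),
$$Lx^s=x^{s-1}\big((1-s)^n+O(x)\big).$$
So $\infty$ is a regular singular point and $M_\infty$ is unipotent. Every nonzero single-valued solution has order exactly $1$ in $x$. Any two are proportional, since otherwise a nonzero combination would have larger order. Thus $M_\infty$ is a single Jordan block, and

> **(∞)** The solutions single-valued near $\infty$ form a line, and they vanish at $\infty$.

**At a root $\lambda$ of $\chi$.** The root is simple because $A$ is diagonalizable. Put $x=t-\lambda$. By (3),
$$Lx^s=x^{s-n+1}\big(I(s)+O(x)\big),\qquad I(s)=\chi'(\lambda)\Big(s+1-\frac n2\Big)\prod_{j=0}^{n-2}(s-j).$$
So $\lambda$ is a regular singular point, and $M_\lambda$ has eigenvalues $1,\dots,1,(-1)^n$.

No root of $I$ is a negative integer, so every single-valued solution is a power series $y=\sum_{k\ge0}y_kx^k$. For any power series $y$, the series $Ly$ has no negative powers. For $k\ge n-1$, its coefficient of $x^{k-n+1}$ is
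$$I(k)\,y_k+(\text{a linear combination of }y_0,\dots,y_{k-1}),$$
and $I(k)\ne0$. Thus $Ly=0$ leaves $y_0,\dots,y_{n-2}$ free and determines the other coefficients. Hence $M_\lambda-1$ has rank one, and

> **(λ)** The solutions single-valued near $\lambda$ form a hyperplane, and they are holomorphic at $\lambda$.

All other points are ordinary, by (3). ∎

## 5. Irreducibility: proof of (e)

Choose the loops so that the $M_\lambda$ generate the monodromy group. Let $f\ne0$ span the line in $V$ fixed by $M_\infty$.

Suppose $W$ is an invariant subspace with $0\ne W\ne V$. By (c), $W^\perp$ is also nonzero and invariant. The unipotent map $M_\infty$ has a nonzero fixed vector in each of these subspaces, so
$$f\in W\cap W^\perp.$$

We claim that every $M=M_\lambda$ fixes $f$. If not, the image of the rank one map $M-1$ is spanned by $Mf-f$, and therefore lies in $W$. Since $f\in W^\perp$, for all $v\in V$ we get
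$$\langle Mf-f,\,Mv\rangle=\langle f,\,v-Mv\rangle=0.$$
Nondegeneracy now gives $Mf=f$, a contradiction. This proves the claim.

So $f$ extends to a single-valued solution on $U$. By (λ) it is entire, and by (∞) it vanishes at infinity. Liouville's theorem gives $f=0$, which is false. Hence the monodromy is irreducible.

Suppose $L=PQ$ with $P,Q\in\mathbb C(t)[\partial]$ of positive order. Move the base point and the loops off the singularities of $P$ and $Q$. Then $\ker Q$ is a nonzero proper invariant subspace of $V$, which is impossible. Finally, the invariant form is unique up to a scalar by Schur's lemma. ∎

This completes the proof of the theorem.

## 6. The other formulations in [GS]

The paper [GS] also states its results in the coordinate $w=1/t$ and for a first-order system. Both versions follow quickly. Neither was used above.

**The coordinate $w$.** Put $D=w\,d/dw$ and $L_{A,0}=(-1)^nL_A\,w$. Substituting $\theta=-D$ and $\partial=-wD$ in (1) gives
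$$L_{A,0}=D^n+\sum_{p=1}^{n+1}w^p\,G_p(D)\prod_{l=1}^{p-1}(D+l),\qquad G_p(s)=(-1)^{n+1-p}g_p(-s-p).$$
The map $g_p\mapsto G_p$ is a degree-preserving involution. By (a) and (b), the matrices with $A=A^\tau$ therefore correspond bijectively to the operators of this shape with
$$\deg G_p\le n+1-p,\qquad G_p(s)=(-1)^{n+1-p}G_p(-s-p).$$
With the adjoint still taken with respect to $t$, part (b) reads $L_{A,0}^*=(-1)^n\,wL_{A^\tau,0}\,w^{-1}$. The solutions of $L_{A,0}$ are those of $L_A$ multiplied by $t$, so regularity, monodromy and irreducibility are unchanged.

**The system.** Let $A=A^\tau$ be diagonalizable and let $T=\operatorname{diag}(0,1,\dots,n)$. The system $\Phi'=T(A-t)^{-1}\Phi$ is regular, since its matrix has simple poles and vanishes at $\infty$. The dual system is $\eta'(t-A)=\eta T$ for a row vector $\eta$, that is,
$$(\theta-j)\,\eta_j=\sum_i a_{ij}\,\eta_i'\qquad(0\le j\le n).\tag{5}$$
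Put $\xi_j=\eta_j^{(j)}$ and $\xi_{n+1}=0$. Applying $\partial^j$ to (5) gives $\xi_{j+1}=\sum_{i\le j}B_{[i,j]}\partial\,\xi_i$. By (2), it follows that $L_A\partial\,\eta_0=0$.

If $\eta_0=0$, then all $\xi_j$ vanish, so each $\eta_j$ is a polynomial of degree less than $j$. A nonzero $\eta_j$ of largest degree would make the left side of (5) have larger degree than the right side. So $\eta=0$. By dimension, $\eta\mapsto\eta_0$ identifies the solutions of the dual system with those of $L_A\partial$, compatibly with monodromy.

The indicial polynomials of $L_A\partial$ are $(-s)^{n+1}$ at $\infty$ and $\chi'(\lambda)(s-\frac n2)\prod_{j=0}^{n-1}(s-j)$ at $\lambda$. Exactly as in §4, the monodromy at $\infty$ is a single unipotent Jordan block of size $n+1$. The monodromy at $\lambda$ has eigenvalues $1,\dots,1,(-1)^n$ and a fixed space of dimension $n$. These properties are preserved by dualizing, which recovers [GS, Theorem 5.4].
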